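\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tail}{Tail}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}

\title[Potential estimates for drift-diffusion equations]{A short proof of the potential estimate for nonlocal drift-diffusion equations}
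\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pointwise Riesz potential estimates of Nguyen, Nowak, Sire and Weidner for nonlocal parabolic equations with measurable kernel, divergence free drift and measure data. It consists of one energy estimate, one application of the Sobolev inequality and a linear recursion. Neither regularity theory for the homogeneous equation nor a comparison problem is needed. The argument covers bounded drifts and drifts in BMO, including the critical case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a direct proof of the main theorem of \cite{NNSW23}, which bounds solutions of nonlocal drift-diffusion equations by a parabolic Riesz potential of the data. The motivating example is the critical dissipative SQG equation, see \cite{CV10,KN09}.

Let $d\ge2$, $s\in[1/2,1)$, and let $\mu$ be a finite signed measure on $\R^{d+1}$. The equation is
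\begin{equation}\label{eq:main}
\partial_t u+(b,\nabla u)+\cL_t u=\mu\quad\text{in } I\times\Omega\subset\R\times\R^d,
\end{equation}
where
\[
\cL_tu(x)=\mathrm{P.V.}\int_{\R^d}(u(x)-u(y))K_t(x,y)\d y .
\]
The following assumptions are in force throughout:
\begin{itemize}
\item[(i)] $K_t(x,y)$ is measurable in $(t,x,y)$ and symmetric in $(x,y)$;
\item[(ii)] $\Lambda^{-1}\le|x-y|^{d+2s}K_t(x,y)\le\Lambda$ for some $\Lambda\ge1$;
\item[(iii)] $b\in L^2_{\rm loc}(\R^{d+1};\R^d)$, $\dive b(t)=0$ for a.e.\ $t$, and $\esssup_t\,[b(t)]_{\BMO}<\infty$.
\end{itemize}
Every bounded divergence free drift satisfies (iii).

\subsection*{The estimate for bounded drifts}

We write $I_r^\ominus(t_0)=(t_0-r^{2s},t_0)$ and $Q_r(t_0,x_0)=I_r^\ominus(t_0)\times B_r(x_0)$. The tail and the parabolic Riesz potential are
\begin{align*}
\tail(v;x_0,r)&=r^{2s}\int_{\R^d\setminus B_r(x_0)}\frac{|v(y)|}{|y-x_0|^{d+2s}}\d y,\\
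\cP^R_{2s}[\mu](t_0,x_0)&=\int_0^R\frac{|\mu|(Q_\rho(t_0,x_0))}{\rho^d}\frac{\d\rho}{\rho}.
\end{align*}
Centers at the origin are omitted. We also set $L^1_{2s}=L^1(\R^d;(1+|y|)^{-d-2s}\d y)$ and
\[
\cE_t(u,\varphi)=\frac12\int_{\R^d}\int_{\R^d}(u(x)-u(y))(\varphi(x)-\varphi(y))K_t(x,y)\d y\d x .
\]

\begin{definition}[Weak solutions]
We call $u\in L^2(I;H^s(\Omega))\cap L^2(I;L^1_{2s})$ a weak solution of \eqref{eq:main} if, for all $\varphi\in C_c^\infty(I\times\Omega)$,
\[
-\iint u\,[\partial_t\varphi+(b,\nabla\varphi)]\d x\d t+\int\cE_t(u,\varphi)\d t=\int\varphi\d\mu .
\]
\end{definition}

This class contains the weak solutions of \cite{NNSW23}. (The factor $\frac12$ in $\cE_t$ is absent there, which amounts to doubling $K_t$.) The following result is \cite[Theorem 1.2]{NNSW23}.

\begin{theorem}[Potential estimate]\label{thm:PE}
Let $b\in L^\infty(\R^{d+1})$ and let $u$ be a weak solution of \eqref{eq:main}. For almost every $(t_0,x_0)\in I\times\Omega$, every $q>1$, and every $R>0$ with $Q_R(t_0,x_0)\subset I\times\Omega$ and $R^{2s-1}\|b\|_{L^\infty}\le\Lambda$,
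\begin{equation}\label{eq:PE}
\begin{split}
|u(t_0,x_0)|\le c\Bigg[&\bigg(\fint_{Q_R(t_0,x_0)}|u|^q\d x\d t\bigg)^{1/q}\\
&+\bigg(\fint_{I^\ominus_R(t_0)}\tail(u(t);x_0,R)^q\d t\bigg)^{1/q}+\cP^R_{2s}[\mu](t_0,x_0)\Bigg],
\end{split}
\end{equation}
with $c=c(d,s,\Lambda,q)$.
\end{theorem}

\begin{remark}[The size of the cylinder]\label{rem:R}
In \cite{NNSW23} the hypothesis on the drift reads $\|b\|_{L^\infty}\le\Lambda$. This is our hypothesis if $s=1/2$, and it implies ours if $R\le1$. For $s>1/2$ and $R>1$, Theorem \ref{thm:PE} applies after enlarging $\Lambda$, so that $c$ depends on an upper bound for $R$. This dependence is missing from the statement in \cite{NNSW23}. It enters the proof of Lemma 2.1 there, where a drift term of order $\rho^{-1}$ is absorbed into a term of order $\rho^{-2s}$. In Section \ref{sec:example} we show that \eqref{eq:PE} is false without it.
\end{remark}

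\begin{remark}[Vanishing drift]
The restriction $s\ge1/2$ is only used for the drift term. If $b=0$, the proof gives \eqref{eq:PE} for all $s\in(0,1)$ and all $R$.
\end{remark}

The proof in \cite{NNSW23} follows the comparison method of \cite{DM11,KMS15}. It first develops the De Giorgi theory of the homogeneous equation: local boundedness, three growth lemmas, and a H\"older estimate with $L^q$-tails. It then solves a Cauchy--Dirichlet problem on each cylinder, compares the solution with $u$, and iterates the resulting excess decay. The later works on parabolic potential estimates that we know of either quote the result \cite{DKLN24} or adapt the same scheme \cite{MXZ24}.

Since \eqref{eq:PE} concerns only the size of $u$, there is no need to control its oscillation. We track the part of $u$ above a level instead. Fix an exponent
\begin{equation}\label{eq:p}
1<p<1+\frac sd,\qquad p'=\frac p{p-1},
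\end{equation}
and for $w\ge0$ put
\[
E(w,r)=\bigg(\fint_{Q_r}w^p\d x\d t\bigg)^{1/p}+\bigg(\fint_{I_r^\ominus}\tail(w(t);r)^p\d t\bigg)^{1/p}.
\]
As $p<2$, this is finite for truncations of weak solutions. The only quantitative information we need on the drift is
\begin{equation}\label{eq:drift}
r^{2s-1}\bigg(\fint_{Q_r}|b|^{p'}\d x\d t\bigg)^{1/p'}\le\Lambda .
\end{equation}

\begin{lemma}[Decay of truncations]\label{lem:decay}
There are $\theta\in(0,1/2]$ and $A\ge1$, depending only on $d,s,\Lambda,p$, with the following property. Let $u$ be a weak solution in $Q_r$, assume \eqref{eq:drift}, and let $k\in\R$. Then
\[
E\big((u-k-A\lambda)_+,\theta r\big)\le\frac\lambda2,\qquad\text{where}\quad
\lambda=E\big((u-k)_+,r\big)+\frac{|\mu|(Q_r)}{r^d}.
\]
\end{lemma}

Theorem \ref{thm:PE} follows by adding up the increments $A\lambda$ over the scales $\theta^jR$. The lemma itself is Chebyshev's inequality combined with a reverse H\"older inequality, which comes from testing \eqref{eq:main} once.

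The idea of raising the level from one scale to the next is due to Kilpel\"ainen and Mal\'y \cite{KM94}. The closest earlier arguments are its adaptations to local parabolic equations by Liskevich, Skrypnik and Sobol \cite{LSS10} and to nonlocal elliptic equations by Kim, Lee and Lee \cite{KLL23}. See also \cite{Min24} for the general principle that reverse H\"older inequalities for truncations yield potential bounds. Our test function is of the kind used in those works and in \cite{BDGO97}, and the splitting of the tail in the proof of Lemma \ref{lem:decay} is taken from the proof of \cite[Lemma 1.1]{NNSW23}. What we add is the observation that these tools suffice for \eqref{eq:main}, in a simple form. Because $\lambda$ already contains the measure, the levels are explicit and no level set has to be estimated.

\subsection*{The estimate for BMO drifts}

Write $(g)_B=\fint_Bg$ and suppose that, for a.e.\ $t$,
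\begin{equation}\label{eq:BMO}
\sup_{x}\fint_{B_1(x)}|b(t,y)|\d y\le C_1,\qquad[b(t)]_{\BMO}\le C_2 .
\end{equation}
For $s=1/2$, the slanted cylinders of \cite{NNSW23} with vertex $(t_0,x_0)$ are
\[
\tilde Q_r=\{(t,x):t_0-r<t<t_0,\ x\in B_r(\gamma_r(t))\},
\]
where $\gamma_r'(t)=(b(t))_{B_r(\gamma_r(t))}$ and $\gamma_r(t_0)=x_0$. With the vertex at the origin, $\gamma_r(t)$ is the curve denoted there by $rz_r(t/r)$. The same argument yields the potential estimates of \cite[Theorem 1.4]{NNSW23}.

\begin{theorem}\label{thm:BMO}
Assume \eqref{eq:BMO} and let $u$ be a weak solution of \eqref{eq:main}. The following holds for almost every $(t_0,x_0)\in I\times\Omega$ and every $q>1$.
\begin{itemize}
\item If $s>1/2$, $R\le R_0$ and $Q_R(t_0,x_0)\subset I\times\Omega$, then \eqref{eq:PE} holds with $c=c(d,s,\Lambda,q,C_1,C_2,R_0)$.
\item If $s=1/2$ and $\tilde Q_R\subset I\times\Omega$, then, with $c=c(d,\Lambda,q,C_2)$,
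\begin{equation}\label{eq:PE-BMO}
\begin{split}
|u(t_0,x_0)|\le c\Bigg[&\bigg(\fint_{\tilde Q_R}|u|^q\d x\d t\bigg)^{1/q}+\int_0^R\frac{|\mu|(\tilde Q_\rho)}{\rho^d}\frac{\d\rho}\rho\\
&+\bigg(\fint_{I_R^\ominus(t_0)}\tail(u(t);\gamma_R(t),R)^q\d t\bigg)^{1/q}\Bigg].
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

The H\"older and heat kernel estimates of \cite{NNSW23} are neither used nor reproved. Apart from basic real analysis, the proof of Theorem \ref{thm:PE} relies only on the fractional Sobolev inequality \cite[Theorem 6.7]{DPV12}:
\begin{equation}\label{eq:Sob}
\|g\|^2_{L^{\frac{2d}{d-2s}}(B_{1/2})}\le c(d,s)\Big([g]^2_{H^s(B_{1/2})}+\|g\|^2_{L^2(B_{1/2})}\Big),
\end{equation}
where $[g]^2_{H^s(B)}=\int_B\int_B|g(x)-g(y)|^2|x-y|^{-d-2s}\d y\d x$.

\subsection*{Outline}
Section \ref{sec:RH} contains the reverse H\"older inequality. Lemma \ref{lem:decay} and both theorems are deduced from it in Section \ref{sec:potential}. Section \ref{sec:example} gives the example announced in Remark \ref{rem:R}.

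\section{Higher integrability of truncations}\label{sec:RH}

Unless stated otherwise, $c$ denotes a constant depending only on $d,s,\Lambda,p$.

\subsection{Energy estimates}

Formally, the first lemma is \eqref{eq:main} multiplied by $f(u)\psi$. Since $u$ has no full derivative, we justify this step, using the commutator argument of Constantin, E and Titi \cite{CET94}.

\begin{lemma}\label{lem:chain}
Let $u$ be a weak solution in $Q_1$, let $f:\R\to[0,1]$ be Lipschitz, and let $F'=f$. For every $0\le\psi\in C_c^\infty(Q_1)$,
\begin{equation}\label{eq:chain}
-\iint F(u)\,[\partial_t\psi+(b,\nabla\psi)]\d x\d t+\int\cE_t(u,f(u)\psi)\d t\le\int\psi\d|\mu| .
\end{equation}
\end{lemma}

\begin{proof}
A subscript $\eps$ denotes convolution in $x$ with a standard even mollifier $\eta^\eps$ supported in $B_\eps$, and $C$ is a constant independent of $\eps$. Near $\supp\psi$,
\[
\partial_tu_\eps+\dive(bu)_\eps+(\cL_tu)_\eps\le|\mu|_\eps ,
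\]
and the second and third terms are integrable functions. Mollify in $t$ as well, multiply by $\psi$ times $f$ of the mollified solution, and remove the mollification in time. Since $0\le f\le1$, we obtain, with $\varphi^\eps=f(u_\eps)\psi$,
\begin{equation}\label{eq:chain-eps}
-\iint F(u_\eps)\partial_t\psi+\iint\varphi^\eps\dive(bu)_\eps+\int\cE_t\big(u,(\varphi^\eps)_\eps\big)\d t\le\int\psi_\eps\d|\mu| .
\end{equation}
As $\eps\to0$, the first and last terms converge to their counterparts in \eqref{eq:chain}. So does the third. Indeed, the functions $(\varphi^\eps)_\eps$ are bounded in $L^2(\R;H^s(\R^d))$ and supported in a fixed compact subset of $Q_1$. They converge to $f(u)\psi$ in $L^2$, hence weakly in that space, and $\int\cE_t(u,\cdot)\d t$ is a bounded functional on functions with such support.

For the drift term, write $(bu)_\eps=b_\eps u_\eps+S^\eps$. Since $\dive b_\eps=0$,
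\begin{equation}\label{eq:comm}
\iint\varphi^\eps\dive(bu)_\eps=-\iint F(u_\eps)(b_\eps,\nabla\psi)-\iint(S^\eps,\nabla\varphi^\eps),
\end{equation}
and the first term on the right tends to $-\iint F(u)(b,\nabla\psi)$. Suppressing $t$, we have
\[
S^\eps(x)=\int\eta^\eps(x-y)\,(b(y)-b_\eps(x))\,(u(y)-u(x))\d y .
\]
Let $\omega(x)^2=\fint_{B_\eps(x)}|u(y)-u(x)|^2\d y$. Then $|\nabla\varphi^\eps|\le C(1+\omega/\eps)$ and $|S^\eps|\le C\omega$. The latter is clear for bounded $b$, and under (iii) it follows from the Cauchy--Schwarz and John--Nirenberg inequalities (see \eqref{eq:JN}). Finally, as $s\ge1/2$,
\[
\frac1\eps\iint_{\supp\psi}\omega^2\le C\eps^{2s-1}\int_{-1}^0\iint_{\substack{x,y\in B_1\\|x-y|<\eps}}\frac{|u(t,x)-u(t,y)|^2}{|x-y|^{d+2s}}\d y\d x\d t\longrightarrow0 .
\]
Hence the last term in \eqref{eq:comm} tends to zero.
\end{proof}

From now on we take
\[
f(a)=1-(1+a_+)^{1-p},\qquad F(a)=\int_0^af(\sigma)\d\sigma .
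\]
Since $f=0$ on $(-\infty,0]$ and $f(a)\nearrow1$ as $a\to\infty$,
\begin{equation}\label{eq:F}
0\le F(a)\le a_+\le2F(a)+c .
\end{equation}
We also fix $\phi\in C_c^\infty(B_{3/4})$ with $0\le\phi\le1$ and $\phi=1$ on $B_{1/2}$.

\begin{lemma}\label{lem:energy}
Let $u\in H^s(B_1)\cap L^1_{2s}$ and $v=1+u_+$. Then
\[
\cE_t(u,f(u)\phi^2)\ge\frac1c\,[v^{1-p/2}]^2_{H^s(B_{1/2})}-c\int_{B_1}v^p\d x-c\tail(u_+;1).
\]
\end{lemma}

\begin{proof}
The function $g=f(u)\phi^2=(1-v^{1-p})\phi^2$ takes values in $[0,1]$ and vanishes where $u\le0$. Therefore
\[
(u(x)-u(y))(g(x)-g(y))\ge(v(x)-v(y))(g(x)-g(y))=:J(x,y).
\]
If $y\notin B_1$, then $J(x,y)=0$ unless $x\in B_{3/4}$. In that case $J(x,y)\ge-u_+(y)$ and $|x-y|\ge|y|/4$. So the pairs outside $B_1\times B_1$ contribute at least $-c\tail(u_+;1)$.

Now let $x,y\in B_1$, say with $v(x)\ge v(y)$. Put
\[
M=\max\{\phi(x),\phi(y)\},\qquad\delta=|\phi(x)-\phi(y)|,\qquad h=v(x)-v(y),
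\]
and
\[
D=h\big(v(y)^{1-p}-v(x)^{1-p}\big)=(p-1)\,h\int_{v(y)}^{v(x)}\sigma^{-p}\d\sigma .
\]
By monotonicity of $\sigma^{-p}$ and by the Cauchy--Schwarz inequality, respectively,
\begin{equation}\label{eq:D}
h^2\le c\,v(x)^pD,\qquad\big(v(x)^{1-p/2}-v(y)^{1-p/2}\big)^2\le cD .
\end{equation}
We have $g(x)\ge M^2f(u(x))-2M\delta$ and $g(y)\le M^2f(u(y))$. The first inequality in \eqref{eq:D} and Young's inequality give
\[
J(x,y)\ge M^2D-2M\delta h\ge\tfrac12M^2D-c\,\delta^2v(x)^p .
\]
We integrate this against $K_t$. For the first term we use $M=1$ on $B_{1/2}\times B_{1/2}$ and the second inequality in \eqref{eq:D}. For the second we use $\delta\le c|x-y|$ and $\int_{B_1}|x-y|^{2-d-2s}\d y\le c$.
\end{proof}

\subsection{A reverse H\"older inequality}

Set $m=2-p+2s/d$. The upper bound on $p$ in \eqref{eq:p} says precisely that $m>p$.

\begin{lemma}[Higher integrability]\label{lem:RH}
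Let $u,k,\lambda$ be as in Lemma \ref{lem:decay}, assume \eqref{eq:drift}, and let $w=(u-k)_+$. Then
\[
\esssup_{t\in I^\ominus_{r/2}}\fint_{B_{r/2}}w(t)\d x+\bigg(\fint_{Q_{r/2}}w^m\d x\d t\bigg)^{1/m}\le c\lambda .
\]
\end{lemma}

\begin{proof}
If $\lambda=0$, then $w=0$ in $Q_r$. Otherwise $\lambda^{-1}(u(r^{2s}t,rx)-k)$ solves an equation of the same type in $Q_1$, with drift $r^{2s-1}b(r^{2s}t,rx)$ and a measure whose total variation in $Q_1$ is $\lambda^{-1}r^{-d}|\mu|(Q_r)$. We may thus assume $r=\lambda=1$ and $k=0$. With $v=1+w$, we then have
\begin{equation}\label{eq:norm}
\iint_{Q_1}v^p+\int_{-1}^0\tail(w(t);1)\d t+\iint_{Q_1}|b|\,w+|\mu|(Q_1)\le c,
\end{equation}
where the third term is estimated by H\"older's inequality and \eqref{eq:drift}.

Let $Y(t)=\int F(u(t))\phi^2\d x$. Apply Lemma \ref{lem:chain} with $\psi=\chi(t)\phi(x)^2$, where $\chi\in C_c^\infty(-1,0)$ and $0\le\chi\le1$. By Lemma \ref{lem:energy}, \eqref{eq:F} and \eqref{eq:norm},
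\[
-\int\chi'\,Y\d t+\frac1c\int\chi\,[v^{1-p/2}]^2_{H^s(B_{1/2})}\d t\le c,\qquad\text{and}\qquad\int_{-1}^0Y\d t\le c .
\]
Let $\chi$ rise from $0$ to $1$ on $(-1,-2^{-2s})$ with slope at most $c$, and let it drop to $0$ on a shrinking interval around a Lebesgue point $\tau\in I^\ominus_{1/2}$ of $Y$. Taking the supremum over $\tau$ and using \eqref{eq:F} again, we get
\begin{equation}\label{eq:Cacc}
\esssup_{t\in I^\ominus_{1/2}}\int_{B_{1/2}}v(t)\d x+\int_{I^\ominus_{1/2}}[v^{1-p/2}]^2_{H^s(B_{1/2})}\d t\le c .
\end{equation}
For a.e.\ $t\in I_{1/2}^\ominus$, H\"older's inequality, \eqref{eq:Sob} and $v^{2-p}\le v$ now yield
\[
\int_{B_{1/2}}v^m\d x\le\bigg(\int_{B_{1/2}}v\d x\bigg)^{\frac{2s}d}\|v^{1-p/2}\|^2_{L^{\frac{2d}{d-2s}}(B_{1/2})}\le c\,[v^{1-p/2}]^2_{H^s(B_{1/2})}+c .
\]
Integrating in time and using \eqref{eq:Cacc} completes the proof.
\end{proof}

\section{Proof of the potential estimates}\label{sec:potential}

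\begin{proof}[Proof of Lemma \ref{lem:decay}]
Let $0\le\bar w\le w$ be any two functions and let $\theta\le1/2$. Splitting the tail at the radii $r/2$ and $r$ gives
\[
\tail(\bar w(t);\theta r)\le c\,\theta^{-d}\fint_{B_{r/2}}\bar w(t)\d x+c\,\theta^{2s}\bigg(\fint_{B_r}w(t)\d x+\tail(w(t);r)\bigg).
\]
An $L^p$-mean over $I^\ominus_{\theta r}$ is at most $\theta^{-2s/p}$ times the one over $I^\ominus_{r/2}$ or $I_r^\ominus$. Hence
\begin{equation}\label{eq:split}
E(\bar w,\theta r)\le c\,\theta^{2s/p'}E(w,r)+c\,\theta^{-d-2s}\bigg(\fint_{Q_{r/2}}\bar w^p\d x\d t\bigg)^{1/p}.
\end{equation}
Take $w=(u-k)_+$ and $\bar w=(w-A\lambda)_+=(u-k-A\lambda)_+$. The case $\lambda=0$ is trivial. Otherwise $\bar w^p\le(A\lambda)^{p-m}w^m$, so Lemma \ref{lem:RH} gives
\[
E(\bar w,\theta r)\le c\big(\theta^{2s/p'}+\theta^{-d-2s}A^{1-m/p}\big)\lambda .
\]
Since $m>p$, it remains to choose first $\theta$ small and then $A$ large.
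\end{proof}

Call $(t_0,x_0)$ a \emph{good point} of $u$ if $x_0$ is a Lebesgue point of $u(t_0,\cdot)$ and
\begin{equation}\label{eq:good}
\lim_{h\searrow0}\fint_{t_0-h}^{t_0}\|u(t)-u(t_0)\|_{L^1(B)}\d t=0\quad\text{for every ball }B\subset\R^d .
\end{equation}
Almost every point is good. This follows from Lebesgue's differentiation theorem, applied to $t\mapsto u(t)\in L^1_{2s}$ and then to $u(t_0,\cdot)$.

\begin{proposition}\label{prop:main}
Let $u$ be a weak solution in $Q_R$ for which the origin is a good point, and assume \eqref{eq:drift} for all $r\in(0,R]$. Then
\[
|u(0,0)|\le c\,E(|u|,R)+c\,\cP^R_{2s}[\mu](0,0).
\]
\end{proposition}

\begin{proof}
For $j\ge1$ let $r_j=\theta^jR$ and $\mu_j=r_j^{-d}|\mu|(Q_{r_j})$. Starting from $k_1=0$, define
\[
\lambda_j=E\big((u-k_j)_+,r_j\big)+\mu_j,\qquad k_{j+1}=k_j+A\lambda_j .
\]
Lemma \ref{lem:decay} says that $\lambda_{j+1}\le\frac12\lambda_j+\mu_{j+1}$. Therefore
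\[
\sum_{j\ge1}\lambda_j\le2E(u_+,\theta R)+2\sum_{j\ge1}\mu_j\le c\,E(|u|,R)+c\,\cP^R_{2s}[\mu](0,0).
\]
Here we used \eqref{eq:split} and the bound $\mu_j\le c\int_{r_j}^{2r_j}|\mu|(Q_\rho)\rho^{-d-1}\d\rho$, the intervals $(r_j,2r_j)\subset(0,R)$ being disjoint. By Lemma \ref{lem:RH}, for a.e.\ $t\in I^\ominus_{r_j/2}$,
\[
\fint_{B_{r_j/2}}u(t)\d x\le k_j+c\lambda_j\le c\sum_{i\ge1}\lambda_i .
\]
By \eqref{eq:good} this also holds for $t=0$. Letting $j\to\infty$ gives the required bound for $u(0,0)$. The same argument applies to $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PE}]
Translate a good point $(t_0,x_0)$ to the origin and take $p=\min\{q,1+\frac s{2d}\}$. As $2s\ge1$, the hypothesis $R^{2s-1}\|b\|_{L^\infty}\le\Lambda$ implies \eqref{eq:drift} for all $r\le R$. Now \eqref{eq:PE} follows from Proposition \ref{prop:main} and H\"older's inequality.
\end{proof}

\subsection{The case of BMO drifts}

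We use two standard properties of a function $g\in\BMO(\R^d)$. For every ball $B$, every $1\le a<\infty$, and $0<\rho\le r$,
\begin{align}
\bigg(\fint_B|g-(g)_B|^a\d x\bigg)^{1/a}&\le c(d,a)\,[g]_{\BMO},\label{eq:JN}\\
|(g)_{B_\rho(x)}-(g)_{B_r(y)}|&\le c(d)\,[g]_{\BMO}\Big(1+\log\frac r\rho+\frac{|x-y|}r\Big).\label{eq:log}
\end{align}
The first is the John--Nirenberg inequality \cite{JN61}. The second follows by comparing both means with the mean over $B_{r+|x-y|}(y)$ along chains of doubling balls. Together with \eqref{eq:BMO} they give
\begin{equation}\label{eq:b-size}
\bigg(\fint_{B_r(x)}|b(t,y)|^{p'}\d y\bigg)^{1/p'}\le C_1+c\,C_2(1+|\log r|)\quad\text{for all }x\in\R^d,\ r>0 .
\end{equation}

In the critical case we move with the averaged drift, as in \cite{CV10,KN09}. If the averaging radius at time $t$ is taken to be $|t|$, a single change of variables serves for all scales.

\begin{proof}[Proof of Theorem \ref{thm:BMO}]
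Again we translate a good point to the origin and take $p=\min\{q,1+\frac s{2d}\}$. If $s>1/2$, then $r^{2s-1}(1+|\log r|)$ is bounded on $(0,R_0]$. By \eqref{eq:b-size}, condition \eqref{eq:drift} holds with a larger $\Lambda$, and Proposition \ref{prop:main} gives the claim.

Let $s=1/2$. In the rest of the proof, $c$ may also depend on $C_2$.

\smallskip
\textbf{Step 1: The moving frame.} Let $\gamma:[-R,0]\to\R^d$ solve
\[
\gamma'(t)=(b(t))_{B_{|t|}(\gamma(t))},\qquad\gamma(0)=0,
\]
and extend it by constants to $\R$. The vector field is measurable in time and continuous in space, and by \eqref{eq:b-size} it is bounded by $C_1+c(1+|\log|t||)$. So a solution exists by Carath\'eodory's theorem, and $\gamma'\in L^2$. Let $r\le R$ and $-r<t<0$. By \eqref{eq:log},
\[
|\gamma(t)-\gamma_r(t)|\le c\int_t^0\Big(1+\log\frac r{|\tau|}+\frac{|\gamma(\tau)-\gamma_r(\tau)|}r\Big)\d\tau .
\]
Since $1+\log\sigma\le2\sqrt\sigma$, Gronwall's lemma gives $|\gamma(t)-\gamma_r(t)|\le c\sqrt{r|t|}$. Hence there is $\kappa=\kappa(d,C_2)\in(0,1/2]$ such that, for $r\le R$ and $-\kappa r<t<0$,
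\begin{equation}\label{eq:incl}
|\gamma(t)-\gamma_r(t)|\le r/2\qquad\text{and}\qquad B_{\kappa r}(\gamma(t))\subset B_r(\gamma_r(t)).
\end{equation}

\textbf{Step 2: The estimate in the moving frame.} Set
\[
\hat u(t,x)=u(t,x+\gamma(t)),\qquad\hat b(t,x)=b(t,x+\gamma(t))-\gamma'(t),
\]
and let $\hat K_t$ and $\hat\mu$ be the corresponding translates of $K_t$ and $\mu$. Conditions (i)--(iii) are preserved. By \eqref{eq:incl}, $\hat u$ is a weak solution in $Q_{\kappa R}$ with these data: test the equation for $u$ with $\varphi(t,x-\gamma^n(t))$, where the $\gamma^n$ are smooth and converge to $\gamma$ in $W^{1,2}(-R,0)$. The origin is a good point of $\hat u$, because translations are continuous in $L^1_{\rm loc}$.

By construction, $\hat b(t)$ has mean zero on $B_{|t|}$. Thus \eqref{eq:JN} and \eqref{eq:log} give
\[
\fint_{Q_r}|\hat b|^{p'}\d x\d t\le c\fint_{-r}^0\Big(1+\log\frac r{|t|}\Big)^{p'}\d t\le c\qquad\text{for all }r\le R .
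\]
This is \eqref{eq:drift} with a larger $\Lambda$, so Proposition \ref{prop:main} yields
\begin{equation}\label{eq:hat}
|u(0,0)|\le c\,E(|\hat u|,\kappa R)+c\,\cP^{\kappa R}_1[\hat\mu](0,0).
\end{equation}
By \eqref{eq:incl} we have $|\hat\mu|(Q_{\kappa\rho})\le|\mu|(\tilde Q_\rho)$ for $\rho\le R$ and, for $-\kappa R<t<0$,
\[
\fint_{B_{\kappa R}}|\hat u(t)|\d x+\tail(\hat u(t);\kappa R)\le c\fint_{B_R(\gamma_R(t))}|u(t)|\d x+c\tail(u(t);\gamma_R(t),R).
\]
Likewise $\fint_{Q_{\kappa R}}|\hat u|^p\le c\fint_{\tilde Q_R}|u|^p$. Inserting these bounds into \eqref{eq:hat} and using H\"older's inequality proves \eqref{eq:PE-BMO}.
\end{proof}

\section{Large cylinders in the subcritical case}\label{sec:example}

The following example justifies Remark \ref{rem:R} and the dependence on $R_0$ in Theorem \ref{thm:BMO}.

\begin{proposition}
Let $s\in(1/2,1)$, $q>1$, $\cL_t=(-\Delta)^s$ and $b\equiv e_1$. Then \eqref{eq:PE} does not hold with a constant independent of $u$, $\mu$ and $R$.
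\end{proposition}

\begin{proof}
The fractional heat kernel has the form $G_t(x)=t^{-\frac d{2s}}G_1(t^{-\frac1{2s}}x)$, where $G_1$ is a positive continuous probability density. Fix $0\le h\in C_c^\infty(Q_1)$ with integral one, let $T\ge3$, and put
\[
U(t)=\int_{-\infty}^tG_{t-\tau}*h(\tau)\d\tau,\qquad u(t,x)=U(t+T,x-te_1).
\]
Then $u$ is a smooth weak solution of \eqref{eq:main} in $(-\infty,1)\times\R^d$ with $\mu=h(t+T,x-te_1)$. It is bounded and $\|u(t)\|_{L^1}\le1$, so the first two terms on the right of \eqref{eq:PE} tend to zero as $R\to\infty$. The measure $\mu$ has mass one and is supported in $\{|x|\ge T-1\}$. For every $(t_0,x_0)\in Q_1$ and every $R$ we therefore have
\[
\cP^R_{2s}[\mu](t_0,x_0)\le(T-2)^{-d},\qquad\text{whereas}\qquad u(t_0,x_0)\ge c(d,s)\,T^{-\frac d{2s}}
\]
with $c(d,s)>0$. A uniform constant in \eqref{eq:PE} would give $T^{-\frac d{2s}}\le C(T-2)^{-d}$ for all $T\ge3$. This is false because $2s>1$.
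\end{proof}

\end{document}
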